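\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathsf E}
\newcommand{\TE}{\mathcal T_\E}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\sd}{\sigma_{\mathrm d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Sharp Lieb--Thirring Weights for Complex Jacobi Matrices]{Sharp Lieb--Thirring Weights for Complex Finite Gap Jacobi Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For complex perturbations of finite gap Jacobi matrices, we prove that a Lieb--Thirring inequality with a subharmonic weight holds if and only if it holds in the semiclassical limit. For all $p\geq1$, this replaces the $\eps$ in the inequality of Christiansen and Zinchenko by a sharp logarithm. For $p>1$, it determines all admissible doubling weights that depend on the distances to the spectrum and to its edges.
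\end{abstract}

\maketitle

\section{Introduction}

We study the discrete spectrum $\sd(J)$ of Jacobi operators
\begin{equation}
(Ju)_n=a_{n-1}u_{n-1}+b_nu_n+c_nu_{n+1}
\end{equation}
on $\ell^2(\Z)$ with complex coefficients. Throughout, $J=J'+\de J$, where $\de J$ is compact and $J'$ belongs to the isospectral torus $\TE$ of a finite gap set $\E$. That is, $J'$ is selfadjoint, reflectionless on $\E$, and has spectrum $\E$. Examples are the free matrix $J_0$ and all selfadjoint periodic Jacobi matrices. Our aim is to decide which sums over $\sd(J)$, always taken with algebraic multiplicity, are controlled by
\begin{equation}
\Sigma_p(\de J)=\sum_{n\in\Z}|\de a_n|^p+|\de b_n|^p+|\de c_n|^p,\qquad p\geq1.
\end{equation}

To describe earlier work, let $\partial\E$ be the set of band edges and put
\begin{equation}
d(z)=\dist(z,\E),\qquad r(z)=\dist(z,\partial\E),\qquad
W_p(z)=\frac{d(z)^p(1+|z|)^{1/2}}{r(z)^{1/2}}.
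\end{equation}
For selfadjoint $J$ one has $\sum W_p(z)\leq C\Sigma_p(\de J)$. This combines Kato's inequality with the bounds of Hundertmark and Simon \cite{HS02} for $J_0$, and of Frank and Simon \cite{FS11} and Christiansen and Zinchenko \cite{CZa} for finite gap sets; see \cite{CZb}.

Complex perturbations of $J_0$ were treated in \cite{GK07,BGK09,HK11}. For finite gap sets, after a first result in \cite{GK12}, Hansmann's theorem \cite{Ha13} gave
\begin{equation}\label{Kato}
\sum_{z\in\sd(J)}d(z)^p\leq C_p\,\Sigma_p(\de J),\qquad p>1.
\end{equation}
Christiansen and Zinchenko \cite{CZb} then proved that for $p\geq1$ and $\eps>0$,
\begin{equation}\label{CZ}
\sum_{z\in\sd(J)}W_p(z)\,\frac{d(z)^\eps}{(1+|z|)^{3\eps/2}}\leq C_{\eps,p,\E}\,\Sigma_p(\de J),
\end{equation}
and asked what happens at $\eps=0$.

The later progress known to us concerns $J'=J_0$. B\"ogli and \v Stampach \cite{BS21} showed that $\eps=0$ is impossible there. Golinskii \cite{Go21} obtained a bound for $p=1$ with the weight $d(z)|z^2-4|^{-(1-\eps)/2}$. B\"ogli and Petpradittha \cite{BP25}, following \cite{Bo23}, proved for $p\geq3/2$ a bound with the weight
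\begin{equation}\label{BP}
\frac{d(z)^p}{|z^2-4|^{1/2}}\,F\Big(\log\frac{r(z)}{d(z)}\Big),
\end{equation}
where $F$ is nonincreasing and integrable, and showed that integrability is needed. The threshold $3/2$ comes from the convexity argument of \cite{FLLS06,GK07}. For Schr\"odinger operators, an extension below this threshold was announced in an early version of \cite{BP26}. That preprint has since been retitled as a counterexample, and we do not use it.

Let $\mu$ be the equilibrium measure of $\E$. Our main result, Theorem~\ref{Main}, contains the following statement. {\it For every $p\geq1$ and every continuous subharmonic function $\phi\geq0$ on $\C$,
\begin{equation}\label{IntroMain}
\sum_{z\in\sd(J)}\phi(z)\leq C_{p,\E}\,K\,\Sigma_p(\de J),\qquad
K=\sup_{t\in\C\setminus\{0\}}\frac1{|t|^p}\int_\E\phi(x+t)\,\dd\mu(x).
\end{equation}
For no $J'\in\TE$ can $C_{p,\E}K$ be replaced by a number smaller than $K$.} The number $K$ is the semiclassical constant, produced by constant potentials on long intervals.

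In Section~\ref{sec4} we derive explicit inequalities from this principle. For all $p\geq1$,
\begin{equation}\label{IntroLog}
\sum_{z\in\sd(J)}\frac{W_p(z)}{\log(2+1/d(z))}\leq C_{p,\E}\,\Sigma_p(\de J),
\end{equation}
which implies \eqref{CZ}. One may instead take $\eps=0$ in \eqref{CZ} and put the logarithm on the perturbation. Both logarithms are sharp for every $\E$ and every $J'\in\TE$. For $p>1$ we show that a continuous weight $W$ which is doubling in $d$ and $r$ is admissible exactly when $\int W(x+ih)\,\dd\mu(x)\leq Ch^p$ for all $h>0$. In particular, the bound with the weight \eqref{BP} extends to all finite gap sets and all $p>1$, and it gains a factor $1+|z|$. To our knowledge the range $1<p<3/2$ is new even for $J_0$. For $p=1$ we extend Golinskii's bound to finite gap sets, in a sharp form that includes \eqref{Kato}.

One endpoint is not settled. For $p=1$ we obtain the analog of \eqref{BP} only with an extra factor $1/\log\log(1/r)$ at the band edges. We do not know whether this factor is needed for complex perturbations. By \cite{FS11}, it is not needed for selfadjoint ones.

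As in \cite{BGK09,HK11,CZb}, we study the zeros of a perturbation determinant. Instead of using one growth bound for it, we factor it according to the local size of $\de J$ and treat each factor at its own distance from $\E$. The partition that measures the local size is modeled on Weidl's \cite{We96}. Our determinant bound extends one that Golinskii \cite{Go21} proved for $J_0$ by means of Jost solutions. Green's formula was used for related zero counts in \cite{FG09}, and logarithmic bounds for sums of complex eigenvalues on the half-line appear in \cite{GS23}. The examples are the complex wells of \cite{BS21}.

\section{Determinant Estimates}\label{sec2}

This section provides the bounds on resolvents and determinants behind Theorem~\ref{Main}. Let $\E=\bigcup_{j=1}^N[\alpha_j,\beta_j]$, with disjoint nondegenerate bands. The constants in $\lesssim$ and $\asymp$, and those called $C$, depend only on $\E$ and $p$. We write $B(z,h)$ for a closed disk.

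Let $g$ be the Green function of $\overline\C\setminus\E$ with pole at infinity, set equal to $0$ on $\E$. It is continuous and subharmonic on $\C$, with $\Delta g=2\pi\mu$. We use the standard estimates
\begin{equation}\label{Pot}
\dd\mu(x)\asymp r(x)^{-1/2}\,\dd x\ \text{ on }\E,\qquad e^{g(z)}-1\asymp W_1(z).
\end{equation}
For a single interval they follow from the Joukowski map. In general, the maximum principle shows that near each band $g$ is comparable to the Green function of that band. The constants are uniform as long as the sets stay bounded and the lengths of bands and gaps stay bounded below.

Put
\[
\Gamma_h(z)=\big[(r(z)+h)(1+r(z)+h)\big]^{-1/2},\qquad \Gamma=\Gamma_0 .
\]
Since $d\leq r$ and $1+r\asymp1+|z|$, \eqref{Pot} gives
\begin{equation}\label{gG}
e^g\lesssim 1+r,\qquad d\,\Gamma\lesssim g\lesssim1/\Gamma .
\end{equation}
If $d(z)\leq h$, then $\E\cap B(z,2h)$ contains an interval of length $\gtrsim\min(h,1)$. Hence
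\begin{equation}\label{Ball}
\mu(B(z,2h))\gtrsim h\,\Gamma_h(z)\qquad\text{if } d(z)\leq h.
\end{equation}

Suppose that $\de J$ is finitely supported, that $a_n=c_n\neq0$ for all $n$, and that $z\notin\sigma(J)$. Then the matrix of $(J-z)^{-1}$ is
\begin{equation}\label{Green}
G(n,m)=G(m,n)=\psi_-(n)\psi_+(m),\qquad n\leq m,
\end{equation}
where $\psi_\pm$ are suitably normalized solutions of $J\psi=z\psi$ that are square summable at $\pm\infty$. We also need
\begin{equation}\label{Sdef}
S(n,m)=\psi_-(n)\psi_+(m)-\psi_+(n)\psi_-(m).
\end{equation}
As a function of $m$, this is the solution with $S(n,n)=0$ and $S(n,n+1)=1/a_n$. So for $n<m$ it is a polynomial in $z$ of degree $m-n-1$, and it depends only on the $a_l,b_l$ with $n\leq l<m$. Primes will refer to $J'$. Estimates related to the next theorem appear in \cite{CSZ10,FS11}.

\begin{theorem}\label{Res}
For $J'\in\TE$, $n\leq m$, and $z\in\C\setminus\E$,
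\begin{equation}\label{ResEq}
|G'(n,m)|\lesssim\Gamma(z)\,e^{-(m-n)g(z)},\qquad |S'(n,m)|\lesssim(m-n)\,e^{(m-n)g(z)}.
\end{equation}
\end{theorem}

\begin{proof}
Let $R(z)=\prod_j(z-\alpha_j)(z-\beta_j)$. We use two standard properties of $\TE$; see \cite{SY97} or \cite[Chapter~8]{Te00}. First, $G'(n,n)=-P_n/\sqrt R$, where $P_n$ is monic of degree $N-1$ and has one zero in the closure of each gap. Second, for a.e.\ $x\in\E$, the boundary values of $\psi_-$ and $\overline{\psi_+}$ are proportional sequences.

Write $\ell=m-n$, $X=G'(n,m)$, and $S=S'(n,m)$. Since $X-S=\psi_+(n)\psi_-(m)$, we have
\begin{equation}\label{Quad}
X(X-S)=G'(n,n)G'(m,m)=P_nP_m/R,
\end{equation}
and $|X|=|X-S|$ a.e.\ on $\E$. The functions $\sqrt R\,X$ and $\sqrt R\,(S-X)$ are the two roots of $Y^2-\sqrt R\,SY-P_nP_m$. Both roots therefore have modulus $|P_nP_m|^{1/2}\lesssim1$ at almost every point of $\E$, and by continuity at every point.

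At infinity, $X=O(|z|^{-\ell-1})$. Thus $\log|\sqrt R\,X|+(\ell+1-N)g$ is subharmonic on $\C\setminus\E$ and bounded above near infinity. The maximum principle and \eqref{gG} give
\[
|X|\lesssim|R|^{-1/2}e^{(N-1)g}e^{-\ell g}\lesssim\Gamma e^{-\ell g}.
\]

Adding the two roots, we see that $|\sqrt R\,S|\lesssim1$ on $\E$. Schur's inequality \cite[Section~5.1]{BE95} says that
\[
\max_{[-1,1]}|q|\leq\ell\max_{[-1,1]}\big|q(x)\sqrt{1-x^2}\big|\qquad\text{if }\deg q\leq\ell-1.
\]
Applied on each band, it yields $|S|\lesssim\ell$ on $\E$. The Bernstein--Walsh inequality $|S(z)|\leq e^{\ell g(z)}\max_\E|S|$ completes the proof.
\end{proof}

We keep the assumptions on $J$ made before \eqref{Green}, and we split $\de J\neq0$ into pieces. Put $v_n=|\de b_n|+2|\de a_n|$ and $M(Q)=\sum_{n\in Q}v_n$. Start an interval $Q\subset\Z$ at the first uncovered $n$ with $v_n>0$, extend it to the right until $|Q|M(Q)\geq1$ for the first time, and repeat. This produces disjoint intervals $Q_1,\dots,Q_\kappa$ that cover the support of $v$ and satisfy
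\begin{equation}\label{Part}
|Q_k|\,M(Q_k)\geq1,\qquad |Q_k^-|\,M(Q_k^-)<1,
\end{equation}
where $Q_k^-$ is $Q_k$ without its right endpoint. Write $M_k=M(Q_k)$ and $M_k^-=M(Q_k^-)$, and relabel so that $M_1\leq\dots\leq M_\kappa$. The scale of $Q_k$ is
\begin{equation}\label{Scale}
h_k=M_k\min(M_k,1),\qquad\text{so that}\quad M_k^2\leq h_k(1+h_k)\leq2M_k^2.
\end{equation}
We set $h_0=0$. Let $V_k$ be the part of $\de J$ formed by the $\de a_n,\de b_n,\de c_n$ with $n\in Q_k$. For $0\leq k\leq\kappa$ define
\[
J^{(k)}=J'+V_1+\dots+V_k,\qquad f_k(z)=\det\big(I+(J^{(k)}-J')(J'-z)^{-1}\big).
\]
The zeros of $f=f_\kappa$ in $\C\setminus\E$ are the eigenvalues of $J$, with their algebraic multiplicities \cite[Chapter~IV]{GoK69}.

\begin{theorem}\label{Det}
There is $A\geq1$, depending only on $\E$, such that $f_k(z)\neq0$ whenever $d(z)>Ah_k$. For such $z$,
\begin{align}
\big|\log|f_k(z)/f_{k-1}(z)|\big|&\lesssim M_k\Gamma(z), &&1\leq k\leq\kappa,\label{Small}\\
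\log|f(z)/f_k(z)|&\lesssim\sum_{j>k}\log\big(1+M_j\Gamma(z)\big), &&0\leq k\leq\kappa.\label{Large}
\end{align}
\end{theorem}

\begin{proof}
Let $k\geq1$ and $d(z)>Ah_k$. By \eqref{Scale}, $\Gamma^{-2}\geq d(1+d)\geq AM_k^2$. Each of $Q_1,\dots,Q_k$ has mass at most $M_k$ and length at least $\lambda=\max(1,1/M_k)=M_k/h_k$. Summing \eqref{ResEq} over these intervals and using \eqref{gG}, we get
\[
\|G'(J^{(k)}-J')\|_{\ell^\infty\to\ell^\infty}
\lesssim\Gamma M_k\sum_{i\geq0}e^{-i\lambda g}
\leq\Gamma M_k+\frac{\Gamma h_k}{g}\lesssim A^{-1/2}.
\]
For large $A$ this norm is at most $1/2$. Then $z$ is not an eigenvalue of $J^{(k)}$, and the Neumann series shows that the resolvent $G_k$ of $J^{(k)}$ satisfies
\begin{equation}\label{Gk}
\sup_{n,m}|G_k(n,m)|\lesssim\Gamma(z).
\end{equation}
For $k=0$, \eqref{Gk} is contained in \eqref{ResEq}. Since $h_{k-1}\leq h_k$, it also holds for $G_{k-1}$ at the present $z$.

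The absolute values of the entries of $V_k$ add up to $M_k$, so $|\tr(V_kG_{k-1})^l|\leq(CM_k\Gamma)^l$. Increasing $A$, we may assume that $CM_k\Gamma\leq1/2$. The series for the logarithm of $f_k/f_{k-1}=\det(I+V_kG_{k-1})$ now gives \eqref{Small}.

We turn to \eqref{Large}. Index the nonzero entries of $J-J^{(k)}$ by $\omega$. Let $w_\omega$ be the value of the entry, $(x_\omega,y_\omega)$ its position, and $n_\omega=\min(x_\omega,y_\omega)$ its site. Expansion in principal minors gives
\begin{equation}\label{Fred}
\frac f{f_k}=\sum_{\Omega}\ \prod_{\omega\in\Omega}w_\omega\ \det\big[G_k(y_\omega,x_{\omega'})\big]_{\omega,\omega'\in\Omega},
\end{equation}
where $\Omega$ runs over all sets of entries.

The minors of a matrix of the form \eqref{Green} are known explicitly \cite[Chapter~II, \S3]{GaK}. For rows $y_1<\dots<y_l$ and columns $x_1<\dots<x_l$, put $\xi_i=\min(x_i,y_i)$ and $\xi_i'=\max(x_i,y_i)$. The minor vanishes unless $\xi_i'<\xi_{i+1}$ for all $i$. In that case it equals
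\begin{equation}\label{Minor}
\pm\,\psi_-(\xi_1)\,\prod_{i=1}^{l-1}S(\xi_i',\xi_{i+1})\ \psi_+(\xi_l').
\end{equation}
We apply this to $J^{(k)}$ and a nonzero term of \eqref{Fred}. If $n_1\leq\dots\leq n_l$ are the sites of $\Omega$, then $\xi_i,\xi_i'\in\{n_i,n_i+1\}$.

Call $j>k$ \emph{heavy} if $M_j^-\Gamma>1$. For heavy $j$, \eqref{Part} and \eqref{gG} give $|Q_j^-|<1/M_j^-<\Gamma\lesssim1/g$. Suppose that $n_i$ and $n_{i+1}$ both lie in such a $Q_j^-$. Then $S(\xi_i',\xi_{i+1})$ involves only coefficients with index in $Q_j^-$, and there $J^{(k)}$ agrees with $J'$. By \eqref{ResEq},
\[
|S(\xi_i',\xi_{i+1})|\leq C_1/M_j^-.
\]
If $l_j$ elements of $\Omega$ have their site in $Q_j^-$, there are $(l_j-1)_+$ factors of this kind.

Remove all these factors from \eqref{Minor}. What remains contains $l'-1$ factors $S$, where $l'=l-\sum_{j\text{ heavy}}(l_j-1)_+$. Expand them by \eqref{Sdef}. Each of the resulting $2^{l'-1}$ terms has $l'$ factors $\psi_-$ and $l'$ factors $\psi_+$. Counting from the left, the $i$th $\psi_-$ is evaluated at a point no larger than the $i$th $\psi_+$. So each term is, up to sign, a product of $l'$ entries of $G_k$. By \eqref{Gk}, the minor has modulus at most
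\[
(C_2\Gamma)^{l'}\prod_{j\text{ heavy}}(C_1/M_j^-)^{(l_j-1)_+}.
\]

With this bound, the sum over $\Omega$ in \eqref{Fred} factors. For heavy $j$, the entries with site in $Q_j^-$ contribute at most
\[
1+C_2\Gamma\sum_{l\geq1}\frac{(M_j^-)^l}{l!}\Big(\frac{C_1}{M_j^-}\Big)^{l-1}\leq1+C_2e^{C_1}M_j\Gamma .
\]
Every other entry contributes $1+C_2\Gamma|w_\omega|$. If $j$ is not heavy, the product of these over $Q_j^-$ is at most $\exp(C_2M_j^-\Gamma)\leq(1+M_j\Gamma)^{2C_2}$. Finally, at most three entries have their site at the right endpoint of $Q_j$. Taking logarithms gives \eqref{Large}.
\end{proof}

\section{Lieb--Thirring Bounds}\label{sec3}

We begin with the semiclassical limit, which supplies all of our lower bounds.

\begin{theorem}\label{Well}
Let $J'\in\TE$ and $t\in\C\setminus\R$. Let $J_\ell$ be obtained from $J'$ by adding $t$ to $b'_1,\dots,b'_\ell$. Then for every continuous $W\colon\C\setminus\E\to[0,\infty)$,
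\begin{equation}
\liminf_{\ell\to\infty}\frac1\ell\sum_{z\in\sd(J_\ell)}W(z)\geq\int_\E W(x+t)\,\dd\mu(x).
\end{equation}
\end{theorem}

\begin{proof}
Let $\mathsf I=[\alpha_1,\beta_N]$ and $D=\C\setminus(\mathsf I\cup(\mathsf I+t))$. Delete from $J_\ell$ the entries that link the sites $0,1$ and the sites $\ell,\ell+1$. The resulting operator $\tilde J_\ell$ is normal, with spectrum in $\mathsf I\cup(\mathsf I+t)$. The difference $J_\ell-\tilde J_\ell$ has rank at most $4$ and bounded norm. Hence the functions
\[
F_\ell(z)=\det\big(I+(J_\ell-\tilde J_\ell)(\tilde J_\ell-z)^{-1}\big)
\]
form a normal family on the connected set $D\cup\{\infty\}$. Since $F_\ell(\infty)=1$, no limit function vanishes identically. It follows that $\ell^{-1}\log|F_\ell|\to0$ in $L^1_{\rm loc}(D)$.

Let $q_\ell(z)$ be $S'(0,\ell+1)$ evaluated at $z-t$. It is a multiple of the characteristic polynomial of the finite block of $\tilde J_\ell$. Off $\mathsf I$, the quantity $|G'(n,n)|$ is bounded below, uniformly in $n$ and locally uniformly in $z$. So \eqref{ResEq} and \eqref{Quad} show that $\ell^{-1}\log|q_\ell(z)|\to g(z-t)$ locally uniformly on $D$.

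The product $F_\ell q_\ell$ is analytic on $\C\setminus\mathsf I$, and its zeros there are the eigenvalues of $J_\ell$, with multiplicity. By the maximum principle near $\mathsf I+t$, the subharmonic functions $\ell^{-1}\log|F_\ell q_\ell|$ are locally uniformly bounded above on $\C\setminus\mathsf I$. They converge to $g(\cdot-t)$ in $L^1_{\rm loc}(D)$. By the compactness theorem for subharmonic functions \cite[Theorem~4.1.9]{Ho}, they also converge in $L^1_{\rm loc}(\C\setminus\mathsf I)$. Taking Laplacians, we find that $\ell^{-1}\sum_{z\in\sd(J_\ell)}\de_z$ tends vaguely on $\C\setminus\mathsf I$ to the translate of $\mu$ by $t$. The claim follows.
\end{proof}

To cover the logarithmic inequalities as well, we allow the gauges
\begin{equation}
\Psi(t)=t^p\log^s(2+1/t),\qquad p\geq1,\quad s\in\{0,1\},
\end{equation}
with $\Psi(0)=0$. They are increasing and satisfy $\Psi(2t)\leq2^p\Psi(t)$. Put
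\[
\Sigma_\Psi(\de J)=\sum_{n\in\Z}\Psi(|\de a_n|)+\Psi(|\de b_n|)+\Psi(|\de c_n|),
\qquad
\Lambda_\phi(h)=\int_\E\max_{B(x,h)}\phi\ \dd\mu(x).
\]

\begin{theorem}\label{Main}
Let $\phi\geq0$ be continuous and subharmonic on $\C$, and let
\[
K=\sup_{t\in\C\setminus\{0\}}\frac1{\Psi(|t|)}\int_\E\phi(x+t)\,\dd\mu(x).
\]
Fix $J'\in\TE$. Let $L\in[0,\infty]$ be the least constant such that
\begin{equation}\label{MainEq}
\sum_{z\in\sd(J)}\phi(z)\leq L\,\Sigma_\Psi(\de J)
\end{equation}
for all Jacobi matrices $J=J'+\de J$ with $\de J$ compact. Then $K\leq L\leq C_{p,\E}K$. In particular, $L\lesssim\sup_{h>0}\Lambda_\phi(h)/\Psi(h)$.
\end{theorem}

\begin{proof}
Since $\Sigma_\Psi(J_\ell-J')=\ell\,\Psi(|t|)$, Theorem~\ref{Well} and continuity in $t$ give $K\leq L$.

Assume now that $K<\infty$. The submean inequality gives
\[
\max_{B(x,h)}\phi\leq\frac1{\pi h^2}\int_{|t|\leq2h}\phi(x+t)\,\dd^2t .
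\]
Therefore
\begin{equation}\label{Lam}
\Lambda_\phi(h)\lesssim K\Psi(h),
\end{equation}
and in particular $\phi=0$ on $\E$.

\emph{Step 1: Reductions.} The left side of \eqref{MainEq} is lower semicontinuous under norm convergence of $J$. So we may assume that $\de J$ is finitely supported and that $a_nc_n\neq0$ for all $n$. A bounded diagonal similarity then replaces both $a_n$ and $c_n$ by a square root $\tilde a_n$ of $a_nc_n$ with $\Re\tilde a_n\geq0$. Put $\tau=|\tilde a_n-a_n'|$ and $\de=\max(|\de a_n|,|\de c_n|)$. Then
\[
\tau\max(a_n',\tau)\leq|\tilde a_n^2-a_n'^2|\leq2a_n'\de+\de^2,
\]
so $\tau\leq3\de$. We may thus assume that $a_n=c_n$ and $\de J\neq0$, and use Theorem~\ref{Det}.

Let $\tilde\phi$ be a radial mollification of $(\phi-\eps)_+$. It is smooth and subharmonic, and $\tilde\phi\geq(\phi-\eps)_+$. If the mollifier is narrow enough, then $\tilde\phi$ vanishes near $\E$, and $\tilde\phi\leq\phi$ on a disk that contains all the sets used below. It suffices to bound $\sum\tilde\phi(z)$ independently of $\eps$.

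\emph{Step 2: Decomposition of $\log|f|$.} Let $\tilde d$ be a regularized distance to $\E$ \cite[Chapter~VI]{St70}. It is smooth off $\E$, with $\tilde d\asymp d$, $|\nabla\tilde d|\lesssim1$, and $|\nabla^2\tilde d|\lesssim1/d$. Fix a smooth nondecreasing function $\chi\colon\R\to[0,1]$ and a constant $A'>2A$, both depending only on $\E$, such that
\[
\chi_k=\chi(\tilde d/h_k)=\begin{cases}0,&d\leq2Ah_k,\\ 1,&d\geq H_k:=A'h_k.\end{cases}
\]
With $\chi_0=1$ we have $\chi_0\geq\chi_1\geq\dots\geq\chi_\kappa$. Put $u_k=\log|f_k/f_{k-1}|$ and
\[
w=\log|f|-\sum_{k=1}^\kappa\chi_ku_k=\sum_{k=0}^{\kappa-1}(\chi_k-\chi_{k+1})\log|f/f_k|.
\]
The last sum has nonnegative coefficients, and its $k$th term vanishes unless $d>Ah_k$. So \eqref{Large} gives
\begin{equation}\label{wUp}
w\lesssim\sum_{k=1}^\kappa(1-\chi_k)\log(1+M_k\Gamma).
\end{equation}
Moreover, $w$ has bounded support, and $\tilde\phi$ vanishes near $\E$. Green's formula therefore yields
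\begin{equation}\label{GreenF}
2\pi\sum_{z\in\sd(J)}\tilde\phi(z)=\int w\,\Delta\tilde\phi\,\dd^2z+\sum_{k=1}^\kappa\int\tilde\phi\,\Delta(\chi_ku_k)\,\dd^2z.
\end{equation}

\emph{Step 3: The contribution of one interval.} Fix $k$ and omit it from $M_k$, $h_k$, and $H_k$. By \eqref{Ball} and Fubini's theorem, every positive measure $\nu$ on $\C$ satisfies
\begin{equation}\label{Fub}
\int_{d\leq H}\Gamma_H\,\dd\nu\lesssim\frac1H\int_\E\nu(B(x,2H))\,\dd\mu(x).
\end{equation}

The function $u_k$ is harmonic for $d>Ah$. Hence $\Delta(\chi_ku_k)$ is supported in the set $\{2Ah\leq d\leq H\}$. On this set, \eqref{Small} and the gradient estimate for harmonic functions give $|\Delta(\chi_ku_k)|\lesssim Mh^{-2}\Gamma_H$. By \eqref{Fub} with $\dd\nu=\tilde\phi\,\dd^2z$,
\begin{equation}\label{T1}
\int\tilde\phi\,|\Delta(\chi_ku_k)|\,\dd^2z\lesssim M\Lambda_\phi(2H)/h.
\end{equation}

Next let $\dd\nu=\Delta\tilde\phi\,\dd^2z\geq0$. Jensen's formula gives
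\begin{equation}\label{Jensen}
\int_{B(x,\rho)}\log\frac{\rho}{|z-x|}\,\dd\nu(z)\leq2\pi\max_{B(x,\rho)}\tilde\phi ,
\end{equation}
so $\nu(B(x,2H))\lesssim\max_{B(x,4H)}\phi$. Where $r\geq H$, we have $\log(1+M\Gamma)\lesssim M\Gamma_H$. By \eqref{Fub},
\begin{equation}\label{T2}
\int_{d\leq H\leq r}\log(1+M\Gamma)\,\dd\nu\lesssim M\Lambda_\phi(4H)/h.
\end{equation}

Where $r\leq H$, \eqref{Scale} gives $M\Gamma\leq H/r$. Apply \eqref{Jensen} with $\rho=2H$ at each edge $e\in\partial\E$. By \eqref{Ball} and \eqref{Scale}, $\mu(B(e,2H))\gtrsim h/M$, and therefore
\begin{equation}\label{T3}
\int_{r\leq H}\log(1+M\Gamma)\,\dd\nu\lesssim\sum_{e\in\partial\E}\max_{B(e,2H)}\phi
\leq\sum_{e\in\partial\E}\frac{\Lambda_\phi(4H)}{\mu(B(e,2H))}\lesssim M\Lambda_\phi(4H)/h.
\end{equation}
Insert \eqref{wUp}, \eqref{T1}, \eqref{T2}, and \eqref{T3} into \eqref{GreenF}. With \eqref{Lam}, this gives
\[
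\sum_{z\in\sd(J)}\tilde\phi(z)\lesssim K\sum_{k=1}^\kappa M_kh_k^{p-1}\log^s(2+1/h_k).
\]

\emph{Step 4: Summation.} We claim that $M_kh_k^{p-1}\lesssim\sum_{n\in Q_k}v_n^p$. If the right endpoint of $Q_k$ carries at least half of $M_k$, this follows from $h_k\leq M_k$. Otherwise $M_k^->M_k/2$, and $|Q_k^-|<2/M_k$ by \eqref{Part}. H\"older's inequality and $h_k\leq M_k^2$ then give
\[
\sum_{n\in Q_k^-}v_n^p\geq(M_k^-)^p|Q_k^-|^{1-p}\gtrsim M_k^{2p-1}\geq M_kh_k^{p-1}.
\]
Finally, $\log(2+1/h_k)\leq2\log(2+1/M_k)\leq2\log(2+1/v_n)$ for all $n\in Q_k$ with $v_n>0$. Hence $\sum\tilde\phi(z)\lesssim K\sum_n\Psi(v_n)\lesssim K\,\Sigma_\Psi(\de J)$.
\end{proof}

\section{Explicit Weights}\label{sec4}

To apply Theorem~\ref{Main} to a given weight, we need a subharmonic majorant for it. Most of ours are built from Green functions of enlargements of $\E$.

Let $\rho_0=\max\{r(z):d(z)\leq2\}$. Choose $c_0\in(0,1/2]$ such that every gap is longer than $4c_0\rho_0$. For $0\leq\rho\leq\rho_0$, let $g_\rho$ be the Green function of $\E+[-c_0\rho,c_0\rho]$, and put $\phi_\rho=e^{g_\rho}-1$. This function is continuous and subharmonic, and $0\leq\phi_\rho\leq\phi_0$. We claim that
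\begin{align}
\phi_\rho(z)&\gtrsim W_1(z) &&\text{if } r(z)\geq\rho,\label{Low}\\
\max_{B(x,h)}\phi_\rho&\lesssim h\Big(\frac{1+h}{r(x)+\rho+h}\Big)^{1/2} &&\text{if } x\in\E.\label{Up}
\end{align}

Let $d_\rho$ and $r_\rho$ be the two distances for the enlarged set, for which \eqref{Pot} holds uniformly. If $r\geq\rho$, then $d_\rho\geq d/2$ and $r_\rho\leq2r$, which gives \eqref{Low}. For \eqref{Up}, note first that
\[
d_\rho\, r_\rho^{-1/2}\lesssim d\,(r+\rho)^{-1/2}.
\]
Indeed, if $r_\rho\geq c_0\rho/2$, then $r+\rho\lesssim r_\rho$. Otherwise $d\asymp r\asymp\rho$, and the left side is at most $r_\rho^{1/2}\lesssim\rho^{1/2}$. Now \eqref{Up} follows by using $r\geq r(x)/2$ on $B(x,h)$ when $r(x)\geq2h$, and $d\leq\min(r,h)$ when $r(x)<2h$. Integration of \eqref{Up} gives
\begin{equation}\label{LamRho}
\Lambda_{\phi_\rho}(h)\lesssim h\log\Big(2+\frac1{\rho+h}\Big).
\end{equation}

For $W\colon\C\setminus\E\to[0,\infty)$, define
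\[
W^*(z)=\sup\Big\{W(\zeta):\ \frac15<\frac{d(\zeta)}{d(z)}<5,\ \ \frac15<\frac{r(\zeta)}{r(z)}<5\Big\}.
\]
We call $W$ \emph{doubling} if $W^*/W$ is bounded.

\begin{theorem}\label{Char}
Let $p>1$ and $K^*=\sup_{h>0}\Psi(h)^{-1}\int_\E W^*(x+ih)\,\dd\mu(x)$. Then
\begin{equation}\label{CharEq}
\sum_{z\in\sd(J)}W(z)\leq C_{p,\E}\,K^*\,\Sigma_\Psi(\de J).
\end{equation}
Conversely, suppose that $W$ is continuous and doubling, and that for one $J'\in\TE$ the left side is bounded by a fixed multiple of $\Sigma_\Psi(\de J)$. Then $K^*<\infty$.
\end{theorem}

\begin{proof}
The converse is Theorem~\ref{Well} with $t=ih$. For \eqref{CharEq}, let $\eta\leq\rho$ run over integer powers of $2$. The cells
\[
Z_{\rho,\eta}=\{z:\ \eta\leq d(z)<2\eta,\ \rho\leq r(z)<2\rho\}
\]
cover $\C\setminus\E$. We consider only nonempty cells and put $W_{\rho,\eta}=\sup_{Z_{\rho,\eta}}W$.

Fix $\eta$. If $\rho\leq2\eta$, let $X_\rho=\{x\in\E:r(x)\leq\rho\}$. If $\rho\geq4\eta$, let $X_\rho=\{x\in\E:\rho/2\leq r(x)\leq3\rho/4\}$. In the second case, a point $\zeta$ of the cell has $\Re\zeta\in\E$ and $r(\Re\zeta)^2\geq\rho^2-4\eta^2\geq3\rho^2/4$, so $X_\rho$ contains an interval of length $\rho/4$. In both cases $\mu(X_\rho)\gtrsim\min(\rho,1)^{1/2}$, and $W^*(x+i\eta)\geq W_{\rho,\eta}$ for $x\in X_\rho$. No point lies in more than three of the sets $X_\rho$. Hence
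\begin{equation}\label{Cells}
\sum_\rho\min(\rho,1)^{1/2}\,W_{\rho,\eta}\lesssim K^*\Psi(\eta).
\end{equation}

For $d\geq2$, \eqref{Cells} gives $W\lesssim K^*d^p\lesssim K^*(\phi_0-c)_+^p$, where $c=\frac12\min_{d\geq2}\phi_0$. The function $(\phi_0-c)_+^p$ is subharmonic and vanishes near $\E$, so its $\Lambda$ is $\lesssim h^p\lesssim\Psi(h)$. Theorem~\ref{Main} thus handles this region.

Now let $\eta\leq1$, so that $\rho\leq\rho_0$. By \eqref{Low}, there is $c_1>0$ depending only on $\E$ such that the subharmonic function
\[
\phi_{\rho,\eta}=\Big(\frac{\sqrt\rho}{c_1\eta}\,\phi_\rho-1\Big)_+
\]
is at least $1$ on $Z_{\rho,\eta}$. For $h\leq1$, \eqref{Up} shows that it vanishes on $B(x,h)$ unless $r(x)+\rho\leq C\rho h^2/\eta^2$. Consequently $\Lambda_{\phi_{\rho,\eta}}(h)=0$ for $\eta>Ch$, and otherwise
\[
\Lambda_{\phi_{\rho,\eta}}(h)\lesssim\frac{\sqrt\rho}\eta\,h\int_0^{C\rho h^2/\eta^2}\frac{\dd\tau}{\sqrt{\tau(\tau+\rho)}}
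\lesssim\frac{\sqrt\rho}\eta\,h\log(2+h/\eta).
\]
For $h\geq1$, the last bound follows directly from \eqref{Up}.

Let $\phi=\sum_{\eta\leq1}\sum_\rho W_{\rho,\eta}\phi_{\rho,\eta}$. The series converges locally uniformly, because of \eqref{Cells} and $\sum_{\eta\leq1}\Psi(\eta)/\eta<\infty$. Its sum majorizes $W$ for $d<2$. Since $p>1$,
\[
\Lambda_\phi(h)\lesssim K^*h\sum_{\eta\leq Ch}\frac{\Psi(\eta)}\eta\log(2+h/\eta)\lesssim K^*\Psi(h).
\]
Theorem~\ref{Main} completes the proof.
\end{proof}

The next theorem gives the correct form of \eqref{CZ} at $\eps=0$, and the extension of \eqref{BP}. From here on, $F\colon[0,\infty)\to[0,\infty)$ is continuous and nonincreasing, and $I_F=F(0)+\int_0^\infty F(\tau)\,\dd\tau$.

\begin{theorem}\label{Sharp}
{\rm(a)} Let $p\geq1$ and $\Psi(t)=t^p\log(2+1/t)$. Then
\begin{equation}\label{LogEq}
\sum_{z\in\sd(J)}W_p(z)\lesssim\Sigma_\Psi(\de J),\qquad
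\sum_{z\in\sd(J)}\frac{W_p(z)}{\log(2+1/d(z))}\lesssim\Sigma_p(\de J).
\end{equation}
For every $J'\in\TE$, each inequality fails if $\log(2+1/t)$ is replaced by a positive continuous function that is $o(\log(1/t))$ as $t\to0$.

{\rm(b)} Let $p>1$. Then
\begin{equation}\label{FEq}
\sum_{z\in\sd(J)}W_p(z)\,F\Big(\log\frac{r(z)}{d(z)}\Big)\lesssim I_F\,\Sigma_p(\de J).
\end{equation}
If $I_F=\infty$, then for every $J'\in\TE$ no finite constant can take its place.
\end{theorem}

\begin{proof}
(a) By \eqref{Pot},
\[
\int_\E W_p(x+ih)\,\dd\mu(x)\asymp h^p\log(2+1/h).
\]
Theorem~\ref{Well} now gives the sharpness. Both weights are doubling, so for $p>1$ the inequalities follow from Theorem~\ref{Char}.

Let $p=1$. The first inequality follows from Theorem~\ref{Main}, $\phi_0\asymp W_1$, and \eqref{LamRho}. For the second, take $\phi=\Phi(\phi_0)$, where
\[
\Phi(t)=\int_0^t\frac{\dd\tau}{\log(2+1/\tau)}\asymp\frac t{\log(2+1/t)}.
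\]
As $\Phi$ is convex and increasing, $\phi$ is subharmonic. Since $d\lesssim W_1\lesssim d^{1/2}+d$, we have $\phi\asymp W_1/\log(2+1/d)$. Hence $\Lambda_\phi(h)\lesssim\Lambda_{\phi_0}(h)/\log(2+1/h)\lesssim h$.

(b) Let $W$ be the weight in \eqref{FEq}. Then
\[
W^*(x+ih)\lesssim W_p(x+ih)\,F\Big(\log_+\frac{r(x)}{25h}\Big).
\]
For $h\geq1$, the integral of the right side against $\mu$ is $\lesssim F(0)h^p$. For $h\leq1$, it is
\[
\lesssim h^p\Big(F(0)+\int_{25h}^\infty F\Big(\log\frac\tau{25h}\Big)\frac{\dd\tau}\tau\Big)=I_Fh^p.
\]
So Theorem~\ref{Char} applies. Conversely, for some $c>0$ and all small $h$,
\[
\int_\E W(x+ih)\,\dd\mu(x)\gtrsim h^p\int_h^cF\Big(\log\frac{2\tau}h\Big)\frac{\dd\tau}\tau .
\]
If $I_F=\infty$, the last integral diverges as $h\to0$, and we apply Theorem~\ref{Well}.
\end{proof}

We finish with two more bounds for trace class perturbations. In the first, the choice $\omega(r)=\min(1,r^{1/2})$ gives \eqref{Kato} for $p=1$, with a constant that depends on $\E$.

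\begin{theorem}\label{Trace}
{\rm(a)} Let $\omega\colon(0,\infty)\to[0,1]$ be continuous and nondecreasing. Then
\begin{equation}\label{Dini}
\sum_{z\in\sd(J)}W_1(z)\,\omega(r(z))\lesssim\Big(1+\int_0^1\omega(\tau)\,\frac{\dd\tau}\tau\Big)\Sigma_1(\de J).
\end{equation}
If the integral diverges, then for every $J'\in\TE$ no finite constant will do.

{\rm(b)} We have
\begin{equation}\label{LogLog}
\sum_{z\in\sd(J)}\frac{W_1(z)}{\log\log(20+1/r(z))}\,F\Big(\log\frac{r(z)}{d(z)}\Big)\lesssim I_F\,\Sigma_1(\de J).
\end{equation}
\end{theorem}

\begin{proof}
(a) Suppose that the integral is finite, so that $\omega(0+)=0$. For dyadic $\rho<1$ put $w_\rho=\omega(2\rho)-\omega(\rho)$, and put $w_1=1-\omega(1)$. Then $\omega(r)\leq\sum_{\rho\leq r}w_\rho$, so \eqref{Low} shows that $\phi=\sum_{\rho\leq1}w_\rho\phi_\rho\gtrsim W_1\,\omega(r)$. By \eqref{LamRho} and summation by parts,
\[
\Lambda_\phi(h)\lesssim h\sum_{\rho\leq1}w_\rho\log(2+1/\rho)\lesssim h\Big(1+\int_0^1\omega(\tau)\,\frac{\dd\tau}\tau\Big).
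\]
Theorem~\ref{Main} gives \eqref{Dini}. The converse follows from Theorem~\ref{Well}, because the integral of the weight at $x+ih$ against $\mu$ is $\gtrsim h\int_h^c\omega(\tau)\,\dd\tau/\tau$.

(b) Assume that $I_F<\infty$. Fix $r_0\leq1$ smaller than half the distance between any two edges. The eigenvalues with $r\geq r_0/2$ are covered by (a), so we work in $B(e,r_0)$ for one edge $e$. Write
\[
\zeta=\sqrt{\pm(z-e)}=r^{1/2}e^{i\theta},\qquad|\theta|\leq\pi/2,
\]
with the sign chosen so that $|\theta|=\pi/2$ on $\E$. Then $\vartheta:=\pi/2-|\theta|\asymp d/r$. For $T\geq3$ define
\[
\varphi_T=\Big(\Re\frac{\zeta}{\log(T-\log\zeta)}\Big)_+,\qquad X=T+\tfrac12\log\frac1r .
\]
The denominator is $\log(X-i\theta)$. Its modulus is $\asymp\log X$, and its argument is $-\beta\theta$, where $\beta\asymp1/(X\log X)$ and $\beta\leq1/X$. Therefore
\[
\varphi_T\asymp\frac{r^{1/2}}{\log X}\,\big(\sin(\vartheta-\beta|\theta|)\big)_+ .
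\]
Three properties follow, uniformly in $T$:
\begin{itemize}
\item[(i)] $\varphi_T\lesssim W_1/\log X$;
\item[(ii)] $\varphi_T=0$ unless $d/r\gtrsim X^{-2}$;
\item[(iii)] $\varphi_T\gtrsim W_1/\log X$ if $\vartheta\geq\pi/T$.
\end{itemize}
By (i) and (ii), $\varphi_T$ is continuous and subharmonic in the open disk, including across $\E$. It is also Lipschitz on $\{r_0/2\leq r\leq r_0\}$, uniformly in $T$.

Take a smooth cutoff $0\leq\chi\leq1$ that is supported inside $B(e,r_0)$ and equals $1$ on $B(e,r_0/2)$. Then $\Delta(\chi\varphi_T)\geq-C$. So for a large enough constant $C'$, independent of $T$, the function
\[
\Phi_T=\chi\varphi_T+C'\big(\sqrt{1+(\Im z)^2}-1\big)
\]
is subharmonic on $\C$.

We claim that $\Lambda_{\Phi_T}(h)\lesssim h$. This is clear for the second term, and also for the first when $h\geq r_0/2$. Let $h<r_0/2$ and $\tau=|x-e|$. By (i), the points $x\in\E$ with $\tau\leq2h$ contribute $\lesssim h^{1/2}\cdot h^{1/2}$. If $\tau\geq2h$, then on $B(x,h)$ we have $r\asymp\tau$ and $X\leq X_h:=T+\frac12\log(1/h)$. By (ii), only points with $\tau\leq ChX_h^2$ contribute. For these, $X\geq\max(3,X_h-\log X_h-C)$, and so $\log X\gtrsim\log X_h$. By (i), their contribution is
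\[
\lesssim\frac h{\log X_h}\int_{2h}^{ChX_h^2}\frac{\dd\tau}\tau\lesssim h .
\]
This proves the claim.

For integers $m\geq1$ let $T_m=Ce^m$, with $C\geq3$ so large that $\log(r/d)\leq m$ implies $\vartheta\geq\pi/T_m$. For $T=T_m$ we have $\log X\lesssim m\log\log(20+1/r)$. Moreover, $F(t)\leq\sum_{m>t}(F(m-1)-F(m))$. By (iii), the weight in \eqref{LogLog} is bounded on $B(e,r_0/2)$ by a constant times
\[
\phi=\sum_{m\geq1}m\big(F(m-1)-F(m)\big)\Phi_{T_m}.
\]
The coefficients add up to $\sum_{m\geq0}F(m)\leq I_F$. So the series converges locally uniformly, and $\Lambda_\phi(h)\lesssim I_Fh$. Theorem~\ref{Main} gives \eqref{LogLog}.
\end{proof}

\end{document}
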